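\documentclass{article}
\usepackage[top=3cm,bottom=3cm,left=2.2cm,right=2.2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theoremIntro}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defi}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Imm}{\mathrm{Imm}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Ir}{\mathcal{I}}
\newcommand{\Cr}{\mathcal{C}}
\newcommand{\Gr}{\mathcal{G}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}

\title{Min-max values of the Willmore energy in positive genus}
\author{Claude}
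\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute infinitely many min-max values of the Willmore energy on the space of immersions of a closed surface of positive genus into $\R^3$. In every degree $k\geq2$ there are homotopy classes whose value is exactly $8\pi$, and this value is not attained. A single sublevel set detects the whole rational cohomology of the component of an embedding, although this cohomology is infinite dimensional. In large genus, we determine the min-max values on a subgroup of finite index of every homotopy group. We also prove that the energy needed to realize a mapping class of the Lawson surface by a regular homotopy is either at most $8\pi$ or at least $16\pi$, according to its Dickson invariant. The topology is carried by long necks along which the tangent plane turns slowly.
\end{abstract}

\section{Introduction}

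The Willmore energy of an immersion $\Phi$ of a closed surface $\Sigma$ into $\R^3$ is
\[
W(\Phi):=\int_\Sigma H_\Phi^2\,d\vol_\Phi ,
\]
where $H_\Phi$ is the average of the principal curvatures. It is conformally invariant, and round spheres have energy $4\pi$. Among oriented surfaces of genus $g$, its infimum $w_g$ is attained and is less than $8\pi$, by the works of Simon \cite{simon}, Bauer--Kuwert \cite{bk} and Kusner \cite{kusner}. Marques and Neves \cite{mn} proved that $w_1=2\pi^2$.

\medskip
The next step in a Morse theory of $W$ is to attach a level to each homotopy class $\gamma$ of maps $\s^k\to\Imm(\Sigma,\R^3)$:
\[
\beta_\gamma:=\inf\Big\{\max_{t\in\s^k}W(\Phi_t)\ :\ (\Phi_t)_{t\in\s^k}\in\gamma\Big\}.
\]
For $\Sigma=\s^2$, Rivi\`ere \cite{riviere} expressed these numbers in terms of energies of branched Willmore spheres, and Michelat \cite{michelat} bounded the index of these spheres. The same definition applies to paths. For instance, a sphere eversion costs at least $16\pi$, because it has a quadruple point \cite{mb,ly}. The components of the low sublevel sets of $W$ on spheres were studied by M\"ader-Baumdicker and Seidel \cite{ms}. In \cite{martino}, Martino asks whether the numbers $\beta_\gamma$ can be bounded and whether they are realized, and proposes to extend their study to positive genus. This is the subject of the present paper.

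\medskip
In positive genus the conformal structure can degenerate. The energy identity of Bernard and Rivi\`ere \cite{br} was extended to this situation by Laurain and Rivi\`ere \cite{lr} under an assumption on a residue. Martino \cite{martino} replaced that assumption by a bound on the Morse index, by showing that a collar which retains energy produces more and more negative directions. Li, Yin and Zhou \cite{lyz} proved that the Gauss map follows a geodesic along such a collar. In these works the collars are an analytic obstacle. We show that they also carry a large part of the topology of the space of immersions, at an arbitrarily small cost in energy.

\medskip
Let $\Sigma$ be oriented of genus $g\geq1$, and let $\Ir$ be a component of $\Imm(\Sigma,\R^3)$ which contains an embedding. Precise statements are given in Section \ref{sec:main}.

\begin{theoremIntro}\label{I}
For every $k\geq2$ there is a decomposition
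\[
\pi_k(\Ir)=\pi_k(SO(3))\oplus\pi_{k+1}(\s^3)^g\oplus\pi_{k+1}(\s^3)^g\oplus\pi_{k+2}(\s^3)
\]
such that $\beta_\gamma=8\pi$ for every nonzero element $\gamma$ of either of the two middle summands. No family in $\gamma$ attains this value.
\end{theoremIntro}

The group $\pi_{k+1}(\s^3)$ is nonzero for every $k\geq2$ \cite{imw}, so there are such classes in every degree. The ring $H^*(\Ir;\Q)$ contains a polynomial algebra on $2g$ generators of degree two, whereas it is finite dimensional in genus zero. One could expect the powers of these generators to give a sequence of min-max values tending to infinity, as in Lusternik--Schnirelmann theory. They do not.

\begin{theoremIntro}\label{II}
Every nonzero homogeneous polynomial of positive degree in these generators has min-max value $8\pi$. Moreover, there is a constant $\Lambda_0$, independent of the genus, such that the restriction map $H^*(\Ir;\Q)\to H^*(\Ir\cap\{W<\Lambda_0\};\Q)$ is injective.
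\end{theoremIntro}

In large genus we can also treat paths and loops. Let $\Phi_L$ be a stereographic image of the Lawson surface $\xi_{1,g}$ \cite{lawson}. The following is an analogue of the eversion problem for mapping classes.

\begin{theoremIntro}\label{III}
Let $g$ be large. Let $h$ be an orientation preserving diffeomorphism of $\Sigma$ such that $\Phi_L\circ h$ is regularly homotopic, but not isotopic, to $\Phi_L$. The min-max value of the regular homotopies from $\Phi_L$ to $\Phi_L\circ h$ is exactly $8\pi$ if $h_*-\mathrm{id}$ has even rank on $H_1(\Sigma;\F_2)$. It is at least $16\pi$ if this rank is odd.
\end{theoremIntro}

\begin{theoremIntro}\label{IV}
Let $g$ be large. For every $k\geq1$ there is a subgroup of finite index of $\pi_k(\Ir)$ on which $\beta_\gamma=8\pi$, except for the classes coming from $SO(3)$, for which $\beta_\gamma=w_g$.
\end{theoremIntro}

The construction also shows that the infimum of $W$ over Klein bottles in $\R^3$ is $8\pi$ and is not attained, see Appendix \ref{sec:app}. We do not compute $\beta_\gamma$ on the finite summand $\pi_{k+2}(\s^3)$, $k\geq 2$, nor the exact value in the odd case of Theorem \ref{III}. The genus has to be large in Theorems \ref{III} and \ref{IV} because we use a family of constant mean curvature surfaces due to Heller, Heller and Traizet \cite{hht}.

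\medskip
Several ingredients are known. Two spheres joined by small catenoids are the classical surfaces of energy close to $8\pi$ \cite{kp,kusner}, and the degenerations at this level are analysed by Scharrer, Schlierf and West \cite{ssw}. That the tangent plane can turn at a small cost in curvature is familiar from the work of Toro \cite{toro} and M\"uller--\v{S}ver\'ak \cite{musv}. Our lower bounds combine the Li--Yau inequality \cite{ly} with the contraction of a long knot by its secants, see \cite{sinha}, and with Nowik's count of quadruple points \cite{nowik}. In particular the odd case of Theorem \ref{III} follows directly from \cite{ly,nowik}. The new point is that there is no other obstruction above $8\pi$. To prove it we use Hirose's generators of the spin mapping class group \cite{hirose}.

\medskip
\noindent\textbf{Organization of the paper:}
Section \ref{sec:prelim} fixes the notation and states the results that we quote. In Section \ref{sec:planes} we define our model surfaces and their deformations. Section \ref{sec:main} contains the statements and a sketch of the proofs. The proofs are given in Sections \ref{sec:proof12}, \ref{sec:proof3} and \ref{sec:proof4}.

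\section{Preliminaries and notations}\label{sec:prelim}

Surfaces are connected. Immersions are smooth, and spaces of immersions carry the smooth topology.

\subsection{Willmore energy}

Let $\mathring A$ be the traceless second fundamental form and $K$ the Gauss curvature. Since $\frac12|\mathring A|^2=H^2-K$, we have
\begin{equation}\label{eq:W}
W(\Phi)=\frac12\int_\Sigma|\mathring A|^2\,d\vol_\Phi+2\pi\chi(\Sigma).
\end{equation}
The density $|\mathring A|^2d\vol_\Phi$ is invariant under M\"obius transformations. We use \eqref{eq:W} to define $W$ for immersions into $\s^3=\R^3\cup\{\infty\}$. For the round metric it equals $\int(1+H^2)$. For the Euclidean metric, if $\infty$ has $m$ preimages, then
\begin{equation}\label{eq:LY}
W(\Phi)=4\pi m+\int_{\Sigma\setminus\Phi^{-1}(\infty)}H^2\,d\vol_\Phi .
\end{equation}
This gives the Li--Yau inequality: $W\geq4\pi m$ if some point has $m$ preimages \cite{ly,kusner}. We recall its equality case for $m=2$.

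\begin{lemma}\label{lem:LY}
An immersion of a closed surface with $W\leq8\pi$ is an embedding.
\end{lemma}

\begin{proof}
Otherwise, send a double point to infinity. By \eqref{eq:LY} we obtain a connected minimal surface with two ends, each at bounded distance from a plane. It is embedded, since by the monotonicity formula a double point would make it a union of two planes. Its ends are therefore parallel. The height is then a bounded harmonic function on a twice punctured closed surface, hence constant. So the surface is a plane, which has only one end.
\end{proof}

\subsection{The space of immersions}\label{sec:imm}

Let $N$ be the unit normal of $\Phi$. The frame of $\Phi$ is the orientation preserving isomorphism
\[
F_\Phi(p):T_p\Sigma\oplus\R\to\R^3,\qquad (v,s)\mapsto d\Phi(v)+sN(p).
\]
Fix $\Phi_0\in\Ir$ and let $\Gr$ be the identity component of the group of continuous maps $\Sigma\to GL_3^+(\R)$. By the Smale--Hirsch theorem \cite{smale,hirsch}, the map $\Phi\mapsto F_\Phi F_{\Phi_0}^{-1}$ is a weak homotopy equivalence $\Ir\to\Gr$. Its homotopy class does not depend on $\Phi_0$. As $\Gr$ is a group, free homotopy classes of maps $\s^k\to\Ir$ are the elements of $\pi_k(\Ir)$.

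Let $\Omega\simeq\Omega\s^3$ be the identity component of the space of based loops in $GL_3^+(\R)$. A loop $\ell:[0,1]\to\Sigma$ defines
\[
r_\ell:\Gr\to\Omega,\qquad r_\ell(D)(s):=D(\ell(0))^{-1}D(\ell(s)).
\]
We also view $r_\ell$ as a map on $\Ir$. For a cooriented simple closed curve $a$, let $u_a:\Sigma\to\R/\Z$ turn once across an annular neighbourhood of $a$ and vanish elsewhere. It defines
\[
j_a:\Omega\to\Gr,\qquad j_a(R):=R\circ u_a .
\]
Let $\ell\cdot a$ be the intersection number, that is, the degree of $u_a\circ\ell$. Then
\begin{equation}\label{eq:rj}
r_\ell\circ j_a\ \text{ is homotopic to }\ R\mapsto R^{\,\ell\cdot a}.
\end{equation}
For $\alpha\in\pi_k(\Omega)=\pi_{k+1}(\s^3)$ we set
\[
\gamma(\alpha,a):=(j_a)_*\alpha\in\pi_k(\Ir).
\]

Restriction to a bouquet of $2g$ circles whose complement is a disc gives a fibration $\Gr\to GL_3^+(\R)\times\Omega^{2g}$ with fibre $\Omega^2\s^3$. Let $a_1,\dots,a_{2g}$ be simple closed curves forming a basis of $H_1(\Sigma;\Z)$. The intersection form is unimodular, so by \eqref{eq:rj} the product of the constant maps and of the maps $j_{a_i}$ splits this fibration up to homotopy. Hence $\Ir$ is weakly equivalent to $SO(3)\times\Omega^{2g}\times\Omega^2\s^3$, and
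\begin{equation}\label{eq:pik}
\pi_k(\Ir)=\pi_k(SO(3))\oplus\bigoplus_{i=1}^{2g}\gamma\big(\pi_{k+1}(\s^3),a_i\big)\oplus\pi_{k+2}(\s^3).
\end{equation}
The first summand is represented by rotating a fixed immersion. The last one is finite for $k\geq2$. For $k=1$ we get $\pi_1(\Ir)=\Z/2\oplus\Z$. The \emph{degree} of a loop in $\Ir$ is the degree of the associated map $\s^1\times\Sigma\to GL_3^+(\R)\simeq SO(3)$. It is a homomorphism $\pi_1(\Ir)\to\Z$ with kernel $\pi_1(SO(3))$.

We have $H^*(\Omega;\Q)=\Q[x]$ with $x$ of degree two, and $\Omega^2\s^3$ has the rational cohomology of a circle. Therefore
\begin{equation}\label{eq:coh}
H^*(\Ir;\Q)=\Lambda[\theta_1,\theta_3]\otimes\Q[x_1,\dots,x_{2g}].
\end{equation}
Here $\theta_1$ is the degree of loops, and $\theta_3$ is pulled back from $SO(3)$ by evaluation at a point. Finally $x_i=r_{\ell_i}^*x$, where $\ell_1,\dots,\ell_{2g}$ are simple loops forming a basis of $H_1(\Sigma;\Z)$.

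\subsection{Mapping classes}\label{sec:mod}

An immersion defines a quadratic form $q:H_1(\Sigma;\F_2)\to\F_2$, with $q(v+w)=q(v)+q(w)+v\cdot w$. On a simple closed curve, $q$ counts modulo $2$ the full twists of the image of an annular neighbourhood. Two immersions are regularly homotopic if and only if they have the same form \cite{pinkall}. From now on $q$ is the form of $\Ir$. Its Arf invariant is zero, because $\Ir$ contains an embedding. All forms of Arf invariant zero are equivalent under diffeomorphisms of $\Sigma$.

A system of $g$ disjoint simple closed curves is \emph{admissible} if its complement is connected and $q$ vanishes on each curve. Since the Arf invariant is zero, every nonseparating curve with $q=0$ belongs to a geometric symplectic basis on which $q$ vanishes. Such a basis is the union of two admissible systems.

Let $\Mod(\Sigma)$ be the group of orientation preserving mapping classes, and $\Mod(q)$ the stabilizer of $q$, which has finite index. We refer to \cite{fm} for standard facts on these groups. The Dehn twist $T_a$ satisfies
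\begin{equation}\label{eq:twist}
q(T_av)=q(v)+(q(a)+1)\,(v\cdot a).
\end{equation}
The \emph{Dickson invariant} is the homomorphism $\delta:\Mod(q)\to\Z/2$ given by the parity of the rank of $h_*-\mathrm{id}$ on $H_1(\Sigma;\F_2)$.

\begin{theorem}[Nowik \cite{nowik}]\label{thm:nowik}
Let $\Phi\in\Ir$ be an embedding and $h\in\Mod(q)$. The number of quadruple points of a generic regular homotopy from $\Phi$ to $\Phi\circ h$ is equal to $\delta(h)$ modulo $2$.
\end{theorem}

View $\Sigma$ as a double cover of the Riemann sphere, branched over $2g+2$ points of the unit circle. The arcs between consecutive branch points lift to curves $c_1,\dots,c_{2g+2}$, which we call a \emph{closed chain}. Cyclically consecutive curves meet once, and the other pairs are disjoint. The curves of odd index cut $\Sigma$ into two planar halves. The halves are exchanged by a reflection which fixes these curves pointwise and preserves each curve of even index. The same holds with the parities exchanged.

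\begin{theorem}[Hirose \cite{hirose}]\label{thm:hirose}
Let $g\geq3$, and assume that $q$ vanishes on the curves of a closed chain. For $2\leq j\leq g-1$, let $b_j$ be a suitably chosen boundary component of a regular neighbourhood of $c_1\cup\dots\cup c_{2j-1}$. Put $C_i=T_{c_i}$ and $B_j=T_{b_j}$. Then $\Mod(q)$ is generated by
\[
X_i:=C_{i+1}C_iC_{i+1}^{-1}\quad(1\leq i\leq2g),\qquad Y_j:=C_{2j}B_jC_{2j}^{-1}\quad(2\leq j\leq g-1),
\]
together with
\begin{equation}\label{eq:even}
C_i^2\ \ (1\leq i\leq2g+1),\qquad B_j^2\ \ (2\leq j\leq g-1),\qquad C_1C_3B_2,\qquad B_2C_5C_7\cdots C_{2g+1}.
\end{equation}
\end{theorem}

Among $c_1,\dots,c_{2g+1}$, the curve $b_j$ meets only $c_{2j}$, and it meets it once. It is homologous to a sum of curves of odd index, so $q(b_j)=0$.

\subsection{Degenerating Lawson surfaces}

For $\vp\in(0,\frac\pi2)$, let $M_\vp$ be the compact Riemann surface of genus $g$ defined by
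\[
y^{g+1}=\frac{z^2-e^{2i\vp}}{z^2-e^{-2i\vp}}.
\]
The function $y$ is a double cover, branched where $y^{g+1}\in\{1,e^{4i\vp}\}$. By moving the branch points along the unit circle, we identify all the $M_\vp$ with one surface $\Sigma$ carrying a fixed closed chain. The curves of odd index are pinched as $\vp\to0$, and those of even index are pinched as $\vp\to\frac\pi2$. In both cases the limit consists of two spheres joined at $g+1$ nodes.

\begin{theorem}[Heller--Heller--Traizet \cite{hht}]\label{thm:hht}
There is $g_0$ such that for $g\geq g_0$ there is a smooth family of conformal embeddings $f_\vp:M_\vp\to\s^3$, $\vp\in(0,\frac\pi2)$, of constant mean curvature, with the following properties.
\begin{enumerate}
\item $f_{\pi/4}$ is the Lawson surface $\xi_{1,g}$, and $W(f_\vp)<8\pi$ for all $\vp$.
\item The automorphism $y\mapsto e^{2\pi i/(g+1)}y$ is induced by a fixed rotation of $\s^3$.
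\item As $\vp\to0$ and as $\vp\to\frac\pi2$, the surfaces converge, smoothly away from the nodes, to a doubly covered great sphere. Each component of the nodal surface covers it once.
\end{enumerate}
\end{theorem}

We assume $g_0\geq4$. We write $\Phi_L$ for the composition of $f_{\pi/4}$ with a stereographic projection from a point outside its image.

\section{Double planes and their necks}\label{sec:planes}

\subsection{Definition and existence}

We identify $\R^2$ with $\R^2\times\{0\}$, and denote by $\D$ its closed unit disc. For a round disc $\Delta\subset\R^2$, let $B(\Delta)$ be the closed ball with equator $\Delta$. An orientation preserving M\"obius map of $\R^2\cup\{\infty\}$ extends uniquely to an orientation preserving M\"obius map of $\s^3$. We call the extension \emph{planar}.

\begin{defi}\label{def:plane}
An immersion $\Psi:\Sigma\to\s^3$ is a \emph{double plane with necks} $a_0,\dots,a_g$ if the following holds. The surface $\Sigma$ is divided into two discs $E_\pm$, two planar domains $P_\pm$ and annuli $A_i$ with core $a_i$, and there are disjoint closed round discs $\Delta_0,\dots,\Delta_g$ in the interior of $\D$, such that:
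\begin{enumerate}
\item $\Psi$ maps each of $P_\pm$ diffeomorphically onto $\D\setminus\bigcup_i\mathrm{int}\,\Delta_i$. The disc $E_\pm$ is attached to $P_\pm$ over $\partial\D$, and $A_i$ joins $P_+$ to $P_-$ over $\partial\Delta_i$.
\item $\Psi(A_i)\subset B(\Delta_i)$.
\item For all $i,j$, some planar M\"obius map takes $\Delta_i$ to $\Delta_j$ and $\Psi|_{A_i}$ to $\Psi|_{A_j}$, up to a reparametrization which respects the signs of the two boundary circles.
\end{enumerate}
A \emph{projection} of $\Psi$ is an immersion $\Theta\circ\Psi:\Sigma\to\R^3$, where $\Theta$ is an orientation preserving M\"obius map with $\Theta^{-1}(\infty)\notin\Psi(\Sigma)\cup B(\D)$.
\end{defi}

All the deformations of double planes below fix $E_\pm$ and keep the rest of the surface in $B(\D)$. Composed with $\Theta$, they give deformations of the projection in $\Imm(\Sigma,\R^3)$ with the same energy. The quadratic form of a projection vanishes on the necks, since each neck is isotopic to a round circle in a flat part.

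\begin{lemma}\label{lem:exist}
Let $a_1,\dots,a_g$ be an admissible system and $\ve>0$. There is a double plane $\Psi$ with $W(\Psi)<8\pi+\ve$, whose necks include $a_1,\dots,a_g$, and which has a projection in $\Ir$.
\end{lemma}

\begin{proof}
Let $\zeta(r)$ be a cut-off function equal to $1$ for $r\leq\frac13$ and to $0$ for $r\geq\frac23$. For small $\tau$, the graphs of $\pm\tau\,\zeta(r)\,\mathrm{arccosh}(r/\tau)$ over $\{\tau\leq r\leq1\}$ form a smooth annulus in the unit ball. It is a catenoid for $r\leq\frac13$, so it has $\int H^2=O(\tau^2\log^2\tau)$. Remove $g+1$ discs $\Delta_i$ from two copies of $\R^2\cup\{\infty\}$, and insert scaled copies of this annulus. By \eqref{eq:LY}, we get a double plane with $W<8\pi+\ve$ for small $\tau$.

Parametrize it by $\Sigma$ so that $a_1,\dots,a_g$ are necks. The form of a projection and the form $q$ both vanish on these curves. Their difference is thus $v\mapsto\sum_in_i\,(v\cdot a_i)$ with $n_i\in\{0,1\}$. By \eqref{eq:twist}, the projection belongs to $\Ir$ after composition with $\prod_iT_{a_i}^{n_i}$.
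\end{proof}

\subsection{Sliding and turning}\label{sec:moves}

\textbf{Sliding:}
Let $(\phi_s)$ be an isotopy of $\D$ starting at the identity and fixed near $\partial\D$. Assume that near each $\Delta_i$ it agrees with a path $m_{i,s}$ of planar M\"obius maps. Define $\Psi_s$ to be $\phi_s\circ\Psi$ on $P_\pm$, $m_{i,s}\circ\Psi$ on $A_i$, and $\Psi$ on $E_\pm$. This is a path of double planes. By \eqref{eq:W} its energy is constant, since $\mathring A=0$ on $P_\pm$. By isotopy extension, we can in this way shrink the discs $\Delta_i$ as much as we want, and then move them along any braid in $\D$.

\medskip
\noindent\textbf{Turning:}
Let $e(\theta)=(\cos\theta,\sin\theta,0)$. A \emph{round annulus of length $T$} is a set $\{p+\rho e^{-t}e(\theta):0\leq t\leq T,\ \theta\in\R\}\subset\R^2$. All paths $R:[0,1]\to SO(3)$ below are smooth and constant near $0$ and near $1$. We define
\begin{equation}\label{eq:turn}
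f_R(t,\theta):=p+\rho\,e^{-t}R(t/T)\,e(\theta),\qquad 0\leq t\leq T.
\end{equation}

\begin{lemma}\label{lem:turn}
Let $R$ vary in a set which is bounded in $C^2$. There is $C$ such that, for large $T$, the map $f_R$ is an immersion and
\[
\int|A_{f_R}|^2\,d\vol\leq\frac CT,\qquad \big|F_{f_R}F_{f_{\mathrm{id}}}^{-1}-R(t/T)\big|\leq\frac CT .
\]
\end{lemma}

\begin{proof}
Fix $t_0$ and compose $f_R$ with the similarity $v\mapsto\rho^{-1}e^{t_0}R(t_0/T)^{-1}(v-p)$. On $\{|t-t_0|\leq1\}$, the result is $O(1/T)$-close in $C^2$ to the flat immersion $e^{t_0-t}e(\theta)$. This gives the estimate on the frames, and shows that this strip contributes $O(T^{-2})$ to the scale invariant integral $\int|A|^2$. We sum over $O(T)$ strips.
\end{proof}

Suppose that $U\subset\D\setminus\bigcup_i\Delta_i$ is a round annulus of length $T$, and that $R$ is a loop based at the identity. We can replace $\Psi$ by $f_R$ on the part of $P_+$ which lies over $U$. The result is a smooth immersion $\Psi_R$, and $W(\Psi_R)\leq W(\Psi)+C/T$ by \eqref{eq:W}. We say that we \emph{turn} $U$ by $R$.

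\begin{lemma}\label{lem:class}
Let $a\subset P_+$ be the core of $U$, cooriented by increasing $t$. Let $\Theta\circ\Psi\in\Ir$ be a projection, and let $(R_w)_{w\in K}$ be a compact family of smooth null-homotopic based loops. For large $T$, the map $w\mapsto\Theta\circ\Psi_{R_w}$ takes its values in $\Ir$, and the corresponding map $K\to\Gr$ is homotopic to $w\mapsto j_a(R_w)$. If several disjoint annuli are turned, it is homotopic to the product of the corresponding maps.
\end{lemma}

\begin{proof}
We take $\Theta\circ\Psi$ as the reference immersion. The matrix $M=F_{\Psi_R}F_\Psi^{-1}$ is the identity outside $U$ and near $\partial U$. By Lemma \ref{lem:turn}, it is linearly homotopic to $j_a(R)$. Up to a positive rescaling of the normal vectors, composition with $\Theta$ replaces $M$ by $d\Theta(\Psi_R)\,M\,d\Theta(\Psi)^{-1}$. Over $U$, both $\Psi$ and $\Psi_R$ take their values in the ball $B(\D)$, on which $d\Theta$ is defined. Contracting this ball, we deform the last expression into the conjugate of $M$ by a constant matrix, and the deformation is the identity outside $U$. We conclude since $GL_3^+(\R)$ is connected.
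\end{proof}

\section{Main results}\label{sec:main}

\subsection{Statements}

The first two results hold in every genus $g\geq1$.

\begin{theorem}\label{thm:homotopy}
Let $k\geq2$, let $a_1,\dots,a_g$ be an admissible system, and let $\alpha_1,\dots,\alpha_g\in\pi_{k+1}(\s^3)$ be not all zero. The class $\gamma=\sum_i\gamma(\alpha_i,a_i)$ satisfies $\beta_\gamma=8\pi$. Every family in $\gamma$ contains an immersion with $W>8\pi$.
\end{theorem}

Theorem \ref{I} follows by taking in \eqref{eq:pik} a basis made of two admissible systems. For a nonzero homogeneous class $\omega\in H^*(\Ir;\Q)$, we define
\[
\beta(\omega):=\inf\big\{\Lambda\ :\ \omega\text{ has a nonzero restriction to }\Ir\cap\{W<\Lambda\}\big\}.
\]

\begin{theorem}\label{thm:cohomology}
If $\omega$ is a nonzero homogeneous polynomial of positive degree in $x_1,\dots,x_{2g}$, then $\beta(\omega)=8\pi$. There is a constant $\Lambda_0$, independent of $g$, such that $\beta(\omega)<\Lambda_0$ for every nonzero homogeneous $\omega\in H^*(\Ir;\Q)$.
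\end{theorem}

In the next two results, $g\geq g_0$ and $\Ir$ is the component of $\Phi_L$. Every component which contains an embedding is obtained from this one by reparametrization. For $h\in\Mod(q)$, let $\beta_h$ be the infimum of $\max_tW(\Phi_t)$ over the regular homotopies from $\Phi_L$ to $\Phi_L\circ h$.

\begin{theorem}\label{thm:paths}
If $\delta(h)=1$, then $\beta_h\geq16\pi$. If $\delta(h)=0$, then $\beta_h\leq8\pi$, with equality whenever $\Phi_L\circ h$ is not isotopic to $\Phi_L$.
\end{theorem}

\begin{theorem}\label{thm:index}
For every $k\geq1$ there is a subgroup $\Gamma_k\subset\pi_k(\Ir)$ of finite index, containing $\pi_k(SO(3))$, such that
\[
\beta_\gamma=w_g\quad\text{if }\gamma\in\pi_k(SO(3)),\qquad\qquad\beta_\gamma=8\pi\quad\text{if }\gamma\in\Gamma_k\setminus\pi_k(SO(3)).
\]
For $k\geq2$, one has $\pi_k(\Ir)=\Gamma_k\oplus\pi_{k+2}(\s^3)$.
\end{theorem}

\subsection{Sketch of the proofs}

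\textbf{Proof of Theorems \ref{thm:homotopy} and \ref{thm:cohomology}:}
A double plane has energy close to $8\pi$, and its necks can be made arbitrarily long for free. Any compact family of loops of rotations can then be inserted in a neck at a small cost. In the other direction, surfaces with $W\leq8\pi$ are embedded, and the maps $r_\ell$ are null-homotopic on the space of embeddings.

\medskip
\noindent\textbf{Proof of Theorem \ref{thm:paths}:}
By sliding and turning, a double plane realizes all the elements of $\Mod(q)$ which preserve its system of necks and its two sheets. The family of Theorem \ref{thm:hht} joins two double planes, whose necks are the two halves of a closed chain. It remains to identify the group generated by the two stabilizers. We first show that it contains the motions of the two feet of a handle on the rest of the surface, as long as they preserve $q$. Hirose's generators then show that its index is two.

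\medskip
\noindent\textbf{Proof of Theorem \ref{thm:index}:}
For $k\geq2$, we add up the classes carried by these two double planes. For $k=1$, every relation between mapping classes in the kernel of $\delta$ gives a loop of energy less than $8\pi+\ve$. If the relation comes from a surface bundle over a surface, the degree of this loop is proportional to the signature of the bundle.

\section{Proof of Theorems \ref{thm:homotopy} and \ref{thm:cohomology}}\label{sec:proof12}

\subsection{Families of embeddings}

\begin{lemma}\label{lem:emb}
Let $\ell$ be a smooth simple loop in $\Sigma$. The map $r_\ell$ is null-homotopic on each component of the space of embeddings in $\Ir$.
\end{lemma}

\begin{proof}
Let $\kappa=\Phi\circ\ell$. Let $F(s)\in SO(3)$ be the frame whose first vector is the unit tangent of $\kappa$ and whose last vector is $N$. After a rigid motion, $\kappa(0)=0$ and $F(0)=\mathrm{id}$. Up to homotopy, the based loop $F$ differs from $r_\ell(\Phi)$ by multiplication with a fixed loop. So it suffices to deform $F$ to a locally constant function of $\Phi$. All the constructions below are continuous in $\Phi$.

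Let $e_1=(1,0,0)$. The direction $v=\kappa/|\kappa|$ extends continuously to $[0,1]$, with $v(0)=e_1$ and $v(1)=-e_1$. Let $J(v)=2vv^T-\mathrm{id}$ be the half-turn about $v$, and write
\[
F(s)=J(v(s))\,F'(s).
\]
Both factors are loops based at $J(e_1)$. The rotation $J(v)$ is represented by the imaginary quaternion $v$. Hence the first factor lifts to a path from $e_1$ to $-e_1$ in a fixed closed hemisphere of $\s^3$, and it can be deformed to a fixed loop.

For the second factor, consider the inverted curve $\lambda=\kappa/|\kappa|^2$ on $(0,1)$. Its unit tangent is $-F'e_1$. Since $\lambda$ is injective, we can define
\[
\sigma(s,s')=\frac{\lambda(s)-\lambda(s')}{|\lambda(s)-\lambda(s')|},\qquad 0<s<s'<1.
\]
The curve $\lambda$ tends to infinity in the direction $e_1$ as $s\to0$, and in the direction $-e_1$ as $s\to1$. Its unit tangent tends to $-e_1$ at both ends. Therefore $\sigma$ extends continuously to the closed triangle $\{0\leq s\leq s'\leq1\}$. The extension is equal to $F'e_1$ on the diagonal and to $e_1$ on the two other sides. It is thus a contraction of the based loop $F'e_1$ in $\s^2$. Lifting it through the fibration $SO(3)\to\s^2$, we deform $F'$ to a based loop in the stabilizer $SO(2)$ of $e_1$. The components of the loop space of $SO(2)$ are contractible, which concludes the proof.
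\end{proof}

\subsection{Homotopy classes}

\begin{proof}[Proof of Theorem \ref{thm:homotopy}]
Represent each $\alpha_i$ by a family of smooth loops in $SO(3)$. Given $\ve>0$, take the double plane of Lemma \ref{lem:exist}. By sliding, we surround each disc $\Delta_i$ by a round annulus of length $T$, these annuli being disjoint. Turn the $i$-th annulus by the family representing $\alpha_i$, with the loops reversed if the coorientation of $a_i$ requires it. By Lemma \ref{lem:class}, the resulting family represents $\gamma$. Its energy is less than $8\pi+\ve+C/T$. Hence $\beta_\gamma\leq8\pi$.

Choose $i$ with $\alpha_i\neq0$, and a simple loop $\ell$ which crosses $a_i$ once and avoids the other curves. By \eqref{eq:rj}, we have $(r_\ell)_*\gamma=\pm\alpha_i\neq0$. By Lemma \ref{lem:emb}, every family in $\gamma$ contains an immersion which is not an embedding. Its energy is greater than $8\pi$ by Lemma \ref{lem:LY}.
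\end{proof}

\begin{remark}
Loss of compactness cannot be avoided in these problems. Take families in $\gamma$ whose maximal energies tend to $8\pi$, and choose in each of them a member which is not embedded. The energies of these members tend to $8\pi$. No subsequence converges smoothly to an immersion of $\Sigma$, even up to M\"obius maps and reparametrizations. Indeed the limit would be an embedding by Lemma \ref{lem:LY}, and embeddings form an open set.
\end{remark}

\subsection{Cohomology classes}

\begin{proof}[Proof of Theorem \ref{thm:cohomology}]
Let $P$ be a nonzero homogeneous polynomial of degree $d$ in $2g$ variables. For $a\in H_1(\Sigma;\Z)$, put $P[a]=P(\ell_1\cdot a,\dots,\ell_{2g}\cdot a)$. We claim that $P[a]\neq0$ for some nonseparating simple closed curve $a$ with $q(a)=0$. Choose a basis of $H_1(\Sigma;\Z)$ whose first vector has $q=0$. The classes $(1,2n_2,\dots,2n_{2g})$ are primitive, hence represented by nonseparating simple closed curves, and $q$ vanishes on them. A homogeneous polynomial which vanishes on all of them is zero. This proves the claim.

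Choose a simply connected finite complex $K$ with a family of smooth loops $K\to\Omega$ on which $x^n\neq0$, where $n\geq d$. A skeleton of $\Omega\s^3$ will do. Include $a$ in an admissible system. As in the previous proof, we get a map $K\to\Ir\cap\{W<8\pi+\ve\}$ homotopic to the restriction of $j_a$. By \eqref{eq:rj} it pulls back $x_i$ to $(\ell_i\cdot a)x$. So it pulls back $\omega=P(x_1,\dots,x_{2g})$ to $P[a]x^d\neq0$, and $\beta(\omega)\leq8\pi$. By Lemmas \ref{lem:LY} and \ref{lem:emb}, all the $x_i$ vanish on $\Ir\cap\{W\leq8\pi\}$. Hence $\beta(\omega)=8\pi$ if $d\geq1$.

By \eqref{eq:coh}, a general homogeneous class is
\[
\omega=P_0+\theta_1P_1+\theta_3P_2+\theta_1\theta_3P_3,
\]
with homogeneous polynomials $P_j$. Choose $a$ such that some $P_j[a]$ is nonzero, and $n$ larger than all the degrees. By Smale's theorem \cite{smale}, there is a loop of immersions of the plane, based at the inclusion and equal to it outside a disc, whose frames define a map of nonzero degree. Fix such a loop once and for all, and let $C_0$ be the maximum of $\frac12\int|\mathring A|^2$ along it. Insert a small copy of this loop in a flat part of $P_+$ which is not turned. Then project, and compose with rotations. We obtain a map
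\[
SO(3)\times\s^1\times K\longrightarrow\Ir\cap\{W<8\pi+C_0+\ve\}.
\]
The projection does not change the degree of the loop, by the proof of Lemma \ref{lem:class}. So $\theta_1$ pulls back to a generator of $H^1(\s^1;\Q)$. Evaluating at a point of $E_+$, we see that $\theta_3$ pulls back to a generator of $H^3(SO(3);\Q)$. The second rational cohomology group of the product is that of $K$, so $x_i$ still pulls back to $(\ell_i\cdot a)x$. By the K\"unneth formula, the pull-back of $\omega$ is nonzero. We take $\Lambda_0=8\pi+C_0+1$.
\end{proof}

\section{Proof of Theorem \ref{thm:paths}}\label{sec:proof3}

\subsection{Setting}

A regular homotopy can be made generic with an arbitrarily small change of its maximal energy. Hence, if $\delta(h)=1$, Theorem \ref{thm:nowik} and the Li--Yau inequality give $\beta_h\geq16\pi$. If $\Phi_L\circ h$ is not isotopic to $\Phi_L$, then $\beta_h\geq8\pi$ by Lemma \ref{lem:LY}.

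Fix $\ve\in(0,1)$, and let $\Cr$ be the path component of $\Phi_L$ in $\{W<8\pi+\ve\}$. By precomposition, $\Mod(\Sigma)$ permutes the components of this sublevel set. Let $G$ be the stabilizer of $\Cr$. We have just seen that $G\subset\ker\delta\subset\Mod(q)$.

\medskip
\noindent\textbf{Goal:} We show that $G$ has index at most two in $\Mod(q)$. Since $\delta(T_a)=1$ for any curve with $q(a)=1$, this gives $G=\ker\delta$ for every $\ve$, and proves the theorem.

\begin{lemma}\label{lem:two}
The component $\Cr$ contains a projection of a double plane whose necks are the curves $c_i$ of odd index, and a projection of a double plane whose necks are the curves $c_i$ of even index. In particular $q(c_i)=0$ for all $i$.
\end{lemma}

\begin{proof}
Consider $f_\vp$ as $\vp\to0$. Let $S$ be the limit sphere, and let $p_i^\pm\in S$ be the images of the $i$-th node by the two components of the nodal surface. Let $\eta>0$ be small. For small $\vp$, we can choose annuli around the pinching curves whose boundary circles are mapped within distance $\eta$ of the points $p_i^\pm$, and whose complement has area at least $8\pi-\eta$. Since $W(f_\vp)<8\pi$, these annuli have $\int(1+H^2)\leq\eta$. Suppose that a point of such an annulus is at distance $\rho\leq 2$ in $\R^4$ from its boundary. Simon's monotonicity formula \cite{simon} gives $1\leq C(\rho^{-2}\eta+\eta)$, so $\rho\leq C\sqrt\eta$. The annuli are connected and $\eta$ is arbitrary. Hence $p_i^+=p_i^-=:p_i$, and the annuli lie in arbitrarily small balls about the points $p_i$.

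The points $p_i$ are distinct and are permuted cyclically by the rotation of Theorem \ref{thm:hht}. Choose disjoint discs $\Delta_i\subset S$ about them, permuted by this rotation. Choose a round disc of $S$ containing all the $\Delta_i$ in its interior, and a point $p\in S$ outside this disc. We use a M\"obius chart in which this disc is $\D$.

Away from the points $p_i$, the surface $f_\vp$ consists of two normal graphs over $S$, of functions which tend smoothly to zero. Let $\zeta:S\to[0,1]$ be equal to $1$ near $\D\setminus\bigcup_i\mathrm{int}\,\Delta_i$ and to $0$ near $p$ and the $p_i$. We take it invariant under the rotation on $\bigcup_i\Delta_i$. Multiply the two functions by $1-s\zeta$, for $0\leq s\leq1$. For $\vp=\vp_0$ small enough, this is a regular homotopy in $\{W<8\pi+\ve\}$, and it ends at a double plane. Condition 3 of Definition \ref{def:plane} is provided by the rotation. In the same way we obtain a second double plane from $f_{\vp_1}$, with $\vp_1$ close to $\frac\pi2$.

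It remains to project this path of surfaces into $\R^3$. A small ball about $p$ is disjoint from $B(\D)$, and the last homotopy does not change the surface in this ball. The ball meets both components of the complement of the embedded surface $f_{\vp_0}(\Sigma)$. The same holds at $\vp_1$. By isotopy extension, there is a continuous path of points $o_\vp\notin f_\vp(\Sigma)$, for $\vp\in[\vp_0,\vp_1]$, which starts and ends in these two balls, and such that $o_{\pi/4}$ is the pole used to define $\Phi_L$. We compose $f_\vp$ with a continuous family of M\"obius maps which send $o_\vp$ to $\infty$ and which give $\Phi_L$ at $\vp=\frac\pi4$.
\end{proof}

\subsection{Mapping classes which preserve the necks}

Let $\mathbf a=\{a_0,\dots,a_g\}$ be either the curves of odd index or the curves of even index. Let $\Stab(\mathbf a)$ be the group of mapping classes which preserve the union of these curves and each of the two halves of its complement.

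\begin{lemma}\label{lem:stab}
$\Stab(\mathbf a)\cap\Mod(q)\subset G$.
\end{lemma}

\begin{proof}
Let $\Psi$ be the corresponding double plane of Lemma \ref{lem:two}. Sliding does not leave $\Cr$, so we may slide before each step. Each step involves a fixed compact family of paths in $SO(3)$. By Lemma \ref{lem:turn}, it stays in $\{W<8\pi+\ve\}$ if the annuli are long enough. Note that turning an annulus by the loop which makes $n$ full rotations about the vertical axis does not change the image. It composes $\Psi$ with the $\pm n$-th power of the Dehn twist about the core.

\smallskip
\emph{Squares of twists.} A loop of two full rotations is contractible in $SO(3)$. Turning an annulus around $\Delta_i$ along a contraction, we obtain $T_{a_i}^2\in G$.

\smallskip
\emph{Twists in one sheet.} Let $d\subset P_+$ be a simple closed curve, and let $I$ be the set of indices of the discs enclosed by $\Psi(d)$. We claim that
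\begin{equation}\label{eq:pants}
T_d\prod_{i\in I}T_{a_i}\in G.
\end{equation}
After sliding, $\Psi(d)$ is isotopic to the core of a long round annulus $U$. We also arrange that the centres of the discs $\Delta_i$, $i\in I$, lie on a line $L$ through the centre of $U$, and that each of these discs is surrounded by a long concentric annulus $U_i$, the annuli $U$ and $U_i$ being disjoint.

Let $Q(s)$ be the rotation of angle $2\pi s$ about $L$. Let $\zeta:[0,1]\to[0,1]$ be equal to $0$ near $0$ and to $1$ near $1$. For $s\in[0,1]$ we modify the sheet $P_+$ as follows:
\begin{itemize}
\item over $U$, we use \eqref{eq:turn} with the path $Q(s\zeta)$;
\item over the region between $U$ and the $U_i$, we apply the rigid rotation $Q(s)$;
\item over each $U_i$, we use \eqref{eq:turn} with the path $Q(s(1-\zeta))$.
\end{itemize}
The pieces fit together smoothly, because $Q(s)$ fixes all the centres. At $s=1$ the intermediate region is back in its initial position, and each of the annuli $U$ and $U_i$ is turned by a loop which generates $\pi_1(SO(3))$. Such a loop is homotopic to a full rotation about the vertical axis, in either direction. This proves \eqref{eq:pants}. The same argument applies to $P_-$. If $d$ encloses all the discs, then it bounds a disc in $\Sigma$, and we get $\prod_{i=0}^gT_{a_i}\in G$.

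\smallskip
\emph{Permutations.} Given a permutation of the discs $\Delta_i$, choose a sliding which realizes it and which ends, near each disc, with a M\"obius map given by condition 3 of Definition \ref{def:plane}. The final immersion is $\Psi\circ h$, where $h\in\Stab(\mathbf a)$ induces the given permutation of the necks. Thus $h\in G$.

\smallskip
The group $Z$ generated by the $T_{a_i}$ is normal in $\Stab(\mathbf a)$. The pure mapping class group of a planar surface is generated by Dehn twists. So the last two steps show that $\Stab(\mathbf a)=(G\cap\Stab(\mathbf a))\,Z$. Since $G\subset\Mod(q)$, it remains to check that $Z\cap\Mod(q)\subset G$. By \eqref{eq:twist}, the product $\prod_iT_{a_i}^{n_i}$ preserves $q$ if and only if $\sum_in_ia_i=0$ in $H_1(\Sigma;\F_2)$. This means that all the $n_i$ have the same parity, and we have shown that these elements belong to $G$.
\end{proof}

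\subsection{Moving the feet of a handle}

Let $c$ be a curve of the chain. Cut $\Sigma$ along $c$ and collapse the two boundary circles to points $p_+$ and $p_-$. We obtain a closed surface $\Sigma_c$ of genus $g-1$. Let $S_c$ be the group of mapping classes which preserve $c$, possibly exchanging its sides, and which become trivial on $\Sigma_c$ when the points $p_\pm$ are forgotten. By the Birman exact sequence, $S_c/\langle T_c\rangle$ is the braid group $\mathrm{Br}_2(\Sigma_c)$ on two strands.

If $h\in S_c$ and $v\cdot c=0$ in homology modulo $2$, then $h_*v$ is $v$ or $v+c$, so that $q(h_*v)=q(v)$. Hence the linear form $q\circ h_*-q$ is either zero or $v\mapsto v\cdot c$. This has two consequences.
\begin{itemize}
\item[(a)] Exactly one of $h$ and $hT_c$ preserves $q$.
\item[(b)] If $b$ meets $c$ once and $q(h(b))=q(b)$, then $h$ preserves $q$.
\end{itemize}

\begin{lemma}\label{lem:feet}
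$S_c\cap\Mod(q)\subset G$.
\end{lemma}

\begin{proof}
Let $\bar G$ be the image of $G\cap S_c$ in $\mathrm{Br}_2(\Sigma_c)$. By (a), and since $T_c^2\in G$, it suffices to prove that $\bar G$ is the whole braid group.

Write $c=c_i$. Let $\mathbf a$ be the half of the chain which contains $c$, and $\mathbf a'$ the other half. The $g$ other curves of $\mathbf a$ cut $\Sigma_c$ into planar pieces $Q_+\ni p_+$ and $Q_-\ni p_-$, which are exchanged by the reflection of Section \ref{sec:mod}. A \emph{spoke} is the double of a simple arc in $Q_+$ from $p_+$ to $\partial Q_+$. It joins $p_+$ to $p_-$. Two spokes are \emph{independent} if they cross different curves of $\mathbf a$ and meet only at $p_\pm$. For independent spokes $e,e'$, let $\varrho(e,e')$ be the braid in which $p_+$ moves to $p_-$ along $e$, while $p_-$ moves to $p_+$ along $e'$.

\smallskip
\emph{Step 1: $\varrho(e,e')\in\bar G$ for all independent spokes.}
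The curves $c_{i-1}$ and $c_{i+1}$ give two independent spokes $e,e'$. The braid $\varrho(e,e')$ is induced by a diffeomorphism supported near the circle $e\cup e'$, which exchanges $e$ and $e'$. Choose its lift $h\in S_c$ so that $h(c_{i-1})=c_{i+1}$. Then $h(c_{i+1})=T_c^n(c_{i-1})$ for some $n$, and $n=0$ because this curve is disjoint from $h(c_{i-1})$. The lift is the identity near the other curves of $\mathbf a'$, so $h\in\Stab(\mathbf a')$. It preserves $q$ by (b). By Lemma \ref{lem:stab}, $h\in G$.

Any other pair of independent spokes is the image of this one by the double of an orientation preserving diffeomorphism of $(Q_+,p_+)$. Such a double comes from an element of $\Stab(\mathbf a)$ which preserves $c$ and commutes with the reflection. In homology, this element preserves the span of $\mathbf a$. It also preserves the span of the doubled arcs, which is the span of $\mathbf a'$. These two subspaces are complementary and $q$ vanishes on both of them, so the element preserves $q$. It belongs to $G$ by Lemma \ref{lem:stab}, and Step 1 follows by conjugation.

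\smallskip
\emph{Step 2: $\bar G$ contains the motion of $p_+$ along any loop in $\Sigma_c\setminus\{p_-\}$.}
If the loop lies in $Q_+$, then the lifts of this motion belong to $\Stab(\mathbf a)$. One of them is in $G$, by (a) and Lemma \ref{lem:stab}.

Now choose pairwise independent spokes $e_1,\dots,e_g$, indexed modulo $g$ in their cyclic order at $p_-$. Let $l\neq j,j+1$. Perform $\varrho(e_j,e_l)$, and then $\varrho(e_l,e_{j+1})$. The first point travels once around the circle $e_j\cup e_{j+1}$. The second point travels along $e_l$ and comes back. The interior of $e_l$ is disjoint from the circle, so the path of the second point can be contracted without collision. The product is therefore the motion of $p_+$ alone along the loop $\mu_j$ obtained by pushing $e_j\cup e_{j+1}$ off $p_-$, into the sector between $e_j$ and $e_{j+1}$.

The arcs $\mu_j\cap Q_-$ can be taken to be the frontier of a regular neighbourhood of the star $\bigcup_je_j\cap Q_-$. They cut $Q_-$ into two discs, one of which contains $p_-$. Hence $\pi_1(\Sigma_c\setminus\{p_-\},p_+)$ is generated by the loops in $Q_+$ and by the $\mu_j$. This proves Step 2.

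\smallskip
Conjugating by $\varrho(e_1,e_2)$, we see that $\bar G$ also contains the motions of $p_-$ alone. The motions of one point at a time generate the pure braid group, and $\varrho(e_1,e_2)$ is not pure. Thus $\bar G=\mathrm{Br}_2(\Sigma_c)$.
\end{proof}

\subsection{The index of $G$}

We use the notation of Theorem \ref{thm:hirose}.

\medskip
\noindent\emph{Step 1: the cosets $GX_i^{\pm1}$, $1\leq i\leq2g$, all coincide.}
The twists $C_i$ and $C_{i+1}$ define a homomorphism from the braid group on three strands. The image $\Pi_i$ of the pure braid group is generated by $C_i^2$, $C_{i+1}^2$ and $(C_iC_{i+1})^3$. The first two belong to $G$. The third one preserves $c_i$ and acts trivially on homology modulo $2$. It is supported in a neighbourhood of $c_i\cup c_{i+1}$, which becomes a disc in $\Sigma_{c_i}$. So it lies in $S_{c_i}\cap\Mod(q)$, and Lemma \ref{lem:feet} gives $\Pi_i\subset G$. In particular $X_i^2\in G$, so $GX_i=GX_i^{-1}$.

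For $2\leq i\leq2g$, consider
\[
C_iC_{i-1}C_{i+1}C_i=X_{i-1}\,\big(C_iC_{i+1}C_i^{-1}\big)\,C_i^2 .
\]
The braids $C_iC_{i+1}C_i^{-1}$ and $X_i$ induce the same permutation, so this element belongs to $X_{i-1}X_i\Pi_i\subset\Mod(q)$. By the braid relations it exchanges $c_{i-1}$ and $c_{i+1}$, and it is the identity near the other curves of the same parity. By Lemma \ref{lem:stab} it belongs to $G$. Hence $X_{i-1}X_i\in G$, that is, $GX_{i-1}=GX_i^{-1}$. This proves Step 1.

\medskip
\noindent\emph{Step 2: $\Mod(q)$ is generated by the $X_i$ and by elements of $G$, each of which commutes with some $X_i$.}
The elements \eqref{eq:even} preserve one of the two halves of the chain, so they belong to $G$ by Lemma \ref{lem:stab}. The elements $C_1^2$, $C_2^2$, $C_3^2$ and $C_1C_3B_2$ commute with $X_5$. The other ones commute with $X_1$.

It remains to replace the generators $Y_j$. Let $c=c_{2j}$, and let $V$ be a regular neighbourhood of $c_1\cup\dots\cup c_{2j}$ which contains $b_j$. The curves $c_{2j-1}$ and $b_j$ meet $c$ once. In $\Sigma_c$ they become simple arcs from $p_+$ to $p_-$, lying in the connected subsurface obtained from $V$. An isotopy supported in this subsurface, which is allowed to move $p_\pm$, takes the first arc to the second. Lifting it and correcting by a power of $T_c$, we get $h_j\in S_c$, supported in $V$, with $h_j(c_{2j-1})=b_j$. By (b) and Lemma \ref{lem:feet}, $h_j\in G$. Since $h_j$ commutes with $C_{2j}$, we have
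\[
Y_j=h_jX_{2j-1}h_j^{-1}.
\]
Finally, $h_j$ commutes with $X_{2j+2}$, whose support is disjoint from $V$.

\medskip
\noindent\emph{Conclusion.}
Let $G'$ be the coset of Step 1. Right multiplication by $X_i^{\pm1}$ sends $G$ to $G'$ and $G'$ to $G$. If $h\in G$ commutes with $X_i$, then $G'h^{\pm1}=GX_ih^{\pm1}=GX_i=G'$. By Step 2, the set $G\cup G'$ is stable under right multiplication by $\Mod(q)$. So it is equal to $\Mod(q)$, and $G$ has index at most two. This proves Theorem \ref{thm:paths}. \qed

\section{Proof of Theorem \ref{thm:index}}\label{sec:proof4}

We keep the notation $\Cr$ and $G$ of Section \ref{sec:proof3}. Since $\Cr$ is path connected, the classes in $\pi_k(\Ir)$ which are represented in $\Cr$ form a subgroup. This subgroup contains $\pi_k(SO(3))$.

A minimizer of $W$ in genus $g$ is embedded, so one of its reparametrizations lies in $\Ir$. By rotating it, we get $\beta_\gamma=w_g$ for $\gamma\in\pi_k(SO(3))$.

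\subsection{The case $k\geq2$}

The curves $c_1,\dots,c_{2g}$ form a basis of $H_1(\Sigma;\Z)$. We define
\[
\Gamma_k:=\pi_k(SO(3))\oplus\bigoplus_{i=1}^{2g}\gamma\big(\pi_{k+1}(\s^3),c_i\big).
\]
By \eqref{eq:pik}, this is a complement of the finite group $\pi_{k+2}(\s^3)$. Each $c_i$ is a neck of one of the double planes of Lemma \ref{lem:two}. By sliding and turning, $\gamma(\alpha,c_i)$ is represented in $\Cr$ for every $\alpha$. Hence so is every element of $\Gamma_k$. As $\ve$ is arbitrary, $\beta_\gamma\leq8\pi$ on $\Gamma_k$.

Let $\gamma\in\Gamma_k\setminus\pi_k(SO(3))$. By \eqref{eq:rj} and the unimodularity of the intersection form, $(r_\ell)_*\gamma\neq0$ for some simple loop $\ell$. Lemmas \ref{lem:emb} and \ref{lem:LY} give $\beta_\gamma\geq8\pi$.

\subsection{The case $k=1$}

We use the following standard fact. Let a closed oriented $4$-manifold $M$ be cut into two parts along a connected hypersurface $M'$. Let $E$ be an oriented vector bundle of rank three over $M$, trivialized over both parts, with transition function $D:M'\to GL_3^+(\R)$. Then
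\begin{equation}\label{eq:p1}
\langle p_1(E),[M]\rangle=\pm2\deg D .
\end{equation}
Indeed, $E$ is pulled back from the suspension of $SO(3)$, so the two sides are proportional. The constant is given by the bundle over $\s^4$ whose transition function is the double cover $\s^3\to SO(3)$, for which $p_1=\pm4$.

\begin{lemma}\label{lem:degzero}
A loop of embeddings has degree zero.
\end{lemma}

\begin{proof}
We may assume that the loop $(\Phi_t)_{t\in\s^1}$ is smooth. Let $V_t$ be the compact region bounded by $\Phi_t(\Sigma)$. Glue $\bigcup_t\{t\}\times V_t$ to $\s^1\times V_0$ along their boundaries, both identified with $\s^1\times\Sigma$. The resulting $4$-manifold $M$ fibres over the circle. Its signature is therefore zero, and so is the first Pontryagin number of its vertical tangent bundle.

This bundle is trivialized on each part by the inclusion in $\R^3$. Up to sign, the transition function is the product of $F_{\Phi_t}F_{\Phi_0}^{-1}$ with the reflection in the tangent plane of $\Phi_0$. The second factor does not depend on $t$, so it has degree zero. The degree of maps to $SO(3)$ is additive under pointwise products, and \eqref{eq:p1} gives the result.
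\end{proof}

\begin{lemma}\label{lem:loop}
There is an integer $n\neq0$, independent of $\ve$, such that $\Cr$ contains a loop of degree $n$.
\end{lemma}

\begin{proof}
By a theorem of Meyer \cite{meyer}, for $g\geq3$ there is a $\Sigma$-bundle $M\to B$ over a closed oriented surface with signature $\sigma(M)\neq0$. After passing to a finite cover of $B$, its monodromy lies in $\ker\delta$. We fix this bundle. It does not depend on $\ve$.

We have proved that $\ker\delta=G$ preserves $\Cr$. So we can form the associated bundle over $B$ with fibre $\Cr$. Let $\Delta\subset B$ be an open disc. Since $B\setminus\Delta$ has the homotopy type of a graph and $\Cr$ is path connected, this bundle has a section over $B\setminus\Delta$. In a trivialization over $\overline\Delta$, its restriction to $\partial\Delta$ is a loop $(\Phi_t)$ in $\Cr$.

Let $T_vM$ be the vertical tangent bundle and $E=T_vM\oplus\R$. The frames of the section trivialize $E$ over the part of $M$ above $B\setminus\Delta$. The frame $F_{\Phi_0}$ trivializes it over $\overline\Delta\times\Sigma$. The transition function is $F_{\Phi_t}F_{\Phi_0}^{-1}$. Moreover $TM$ is the sum of $T_vM$ and of the pull-back of $TB$, which is stably trivial, so $p_1(E)=p_1(TM)$. By \eqref{eq:p1} and the signature theorem, the loop has degree $\pm\frac32\sigma(M)$.
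\end{proof}

Let $\Gamma_1$ be the subgroup of the classes whose degree is a multiple of $n$. It has finite index. It is generated by $\pi_1(SO(3))$ and by any loop of degree $n$, so all its elements are represented in $\Cr$, for every $\ve$. Thus $\beta_\gamma\leq8\pi$ on $\Gamma_1$. If $\gamma\notin\pi_1(SO(3))$, its degree is nonzero, and $\beta_\gamma\geq8\pi$ by Lemmas \ref{lem:degzero} and \ref{lem:LY}. This proves Theorem \ref{thm:index}. \qed

\appendix
\section{Non-orientable surfaces}\label{sec:app}

Turning a neck by a path which is not closed also settles a minimization problem considered in \cite{kusner}.

\begin{proposition}
Let $\Sigma'$ be a closed non-orientable surface of even Euler characteristic, for instance the Klein bottle. The infimum of $W$ over the immersions of $\Sigma'$ into $\R^3$ is $8\pi$, and it is not attained.
\end{proposition}

\begin{proof}
The surface $\Sigma'$ does not embed in $\R^3$, so $W>8\pi$ by Lemma \ref{lem:LY}. Write $\chi(\Sigma')=2-2g$, with $g\geq1$, and take the double plane of genus $g$ of Lemma \ref{lem:exist}. Surround $\Delta_0$ by a concentric round annulus of length $T$. Replace the part of $P_+$ over this annulus by $f_R$, where $R$ is a path from the identity to a half-turn about a horizontal axis. Near its inner boundary, $f_R$ has the same image as the flat annulus, with the opposite orientation. So it can be glued smoothly to the rest of the surface, by a reflection of the circle. The curve $a_0$ is nonseparating, so the new surface is non-orientable, with Euler characteristic $2-2g$. By Lemma \ref{lem:turn}, its energy is less than $8\pi+\ve+C/T$.
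\end{proof}

\end{document}
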